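\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Recovery of Dirac ensembles on spheres of every dimension under separation of optimal order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how far apart the atoms of a signed Dirac ensemble on $\Sd$ must be for Total Variation minimization to recover it from its spherical harmonic coefficients of degree at most $N$. We prove that the critical separation is $d/(N+d)$ up to absolute constant factors, for all $d\ge2$ and $N\ge1$. On $\mathbb{S}^2$, separation $18/N$ suffices, whereas for some $\nu>4\pi/\sqrt3$ separation $\nu/N$ fails for all large $N$. The dual polynomial is an explicit cubic expression in Lagrange interpolants, and its analysis needs a single eigenvalue bound. Our lower bound also disproves the conjecture that the critical separation on the circle is asymptotic to $2\pi/N$.
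\end{abstract}

\section{Introduction}

Point sources seen from a fixed position, such as stars or the sounds arriving at a microphone array, are naturally modeled by Dirac measures on a sphere. An instrument of finite resolution records only their spherical harmonic coefficients of low degree. One would like to know when a convex program recovers the sources from these data.

Let $\mathcal{H}_k$ be the space of real spherical harmonics of degree $k$ on $\Sd$, $d\ge2$. It is the eigenspace of the non-negative Laplace--Beltrami operator $\mathcal{L}$ with eigenvalue
\[
\lambda_k:=k(k+d-2).
\]
By the addition formula, its reproducing kernel is a positive multiple of $P_{k,d}(\xi\cdot\eta)$, where $P_{k,d}$ is the Gegenbauer polynomial with $P_{k,d}(1)=1$ (see \cite{AH}). The space $V_N:=\oplus_{k=0}^N\mathcal{H}_k$ consists of the restrictions to $\Sd$ of the polynomials of degree at most $N$. We write $\dist(\xi,\eta):=\arccos(\xi\cdot\eta)$ and $D:=d-1$.

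A Dirac ensemble is a measure
\[
f=\sum_m c_m\delta_{\xi_m},\qquad c_m\in\R,
\]
where $\Xi=\{\xi_m\}\subset\Sd$ is finite. Its Total Variation (TV) norm is $\sum_m|c_m|$. We say that $f$ is \emph{recovered from $V_N$} if it is the only solution, among signed Borel measures $g$ on $\Sd$, of
\begin{equation}\label{eq:TV}
\min_g\|g\|_{TV}\quad\text{subject to}\quad\langle g,p\rangle=\langle f,p\rangle\quad\text{for all }p\in V_N.
\end{equation}

\begin{definition}
A set is $\Delta$-separated if any two of its points are at distance at least $\Delta$. The critical separation $\Delta_{d,N}$ is the infimum of all $\Delta>0$ such that every Dirac ensemble on $\Sd$ with $\Delta$-separated support is recovered from $V_N$.
\end{definition}

On the circle, Cand\`es and Fernandez-Granda \cite{CFG} proved $\Delta_{2,N}\le4\pi/N$ for large $N$, and the constant was lowered to $2.52\pi$ in \cite{FG}. Bendory, Dekel and Feuer \cite{BDF} proved $\Delta_{3,N}\le\nu/N$ for large $N$, with an unspecified constant $\nu$. They conjectured the same in higher dimensions and left the size of $\nu$ open. Filbir, Schr\"oder and Veselovska \cite{FSV} obtained $\nu=19.2\pi\approx60.3$ on $\mathbb{S}^2$, which is the best value known to us. The rotation group is treated in \cite{FS}. For general $d$, Kunis, M\"oller and von der Ohe \cite{KMO} analyzed Prony's method under a separation of order $d/N$, and showed that \eqref{eq:TV} succeeds for non-negative ensembles. Our main theorem covers signed ensembles in all dimensions and all degrees.

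\begin{theorem}\label{th:main}
Let $d\ge2$ and $N\ge1$, and put
\[
\nu_3:=18,\qquad\nu_d:=4(d+3)\quad(d\ne3).
\]
Every Dirac ensemble on $\Sd$ whose support is $\nu_d/N$-separated is recovered from $V_N$.
\end{theorem}

For $d=2$ and large $N$, the constant of \cite{FG} remains better. It has been conjectured that $N\Delta_{2,N}\to2\pi$, which is the threshold $1/f_c$ in the notation of \cite{CFG}. Ferreira Da Costa and Dai \cite{FD} state this conjecture and prove, for complex weights, that no smaller constant is possible. The experiments in \cite{BDF2} suggest the constant $2\pi$ on $\mathbb{S}^2$ as well. The next theorem shows that $2\pi$ is too small in both cases, and that linear growth in $d$ is unavoidable.

\begin{theorem}\label{th:lower}
For all $d\ge2$ and $N\ge1$,
\begin{equation}\label{eq:lower1}
\Delta_{d,N}\ge\frac{d-1}{e(N+d/2)}.
\end{equation}
On the circle and on $\mathbb{S}^2$ we have the strict inequalities
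\begin{equation}\label{eq:lower2}
\liminf_{N\to\infty}N\Delta_{2,N}>2\pi,\qquad
\liminf_{N\to\infty}N\Delta_{3,N}>\frac{4\pi}{\sqrt3}\approx7.255.
\end{equation}
\end{theorem}

A single Dirac is always recovered, so $\Delta_{d,N}\le\pi$. Since $\nu_d\le10d$, the two theorems give the order of the critical separation in the whole range of the parameters:
\[
\frac16\cdot\frac{d}{N+d}\le\Delta_{d,N}\le14\cdot\frac{d}{N+d},\qquad d\ge2,\quad N\ge1.
\]
On $\mathbb{S}^2$ they locate the best separation constant within a factor $2.5$. In high dimensions, the following result comes asymptotically within a factor $2\sqrt2$ of \eqref{eq:lower1}.

\begin{theorem}\label{th:high}
Let $\gamma>2\sqrt2/e\approx1.041$. For all sufficiently large $d$,
\[
\limsup_{N\to\infty}N\Delta_{d,N}\le\gamma(d-1).
\]
\end{theorem}

Section \ref{sec:dual} relates recovery to an interpolation problem. Section \ref{sec:kernel} supplies a kernel of degree $\lfloor N/3\rfloor$ whose matrix on $\Xi$ has all eigenvalues above $2/3$. In Section \ref{sec:cubic} we turn this kernel into a dual polynomial and obtain Theorem \ref{th:main}. Theorems \ref{th:lower} and \ref{th:high} are proved in Sections \ref{sec:lower} and \ref{sec:high}.

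We do not determine the exact asymptotic value of $N\Delta_{d,N}$ for any $d$. The inequalities \eqref{eq:lower2} come from a compactness argument, which gives no numerical value for the excess.

\section{Recovery and the dual interpolation problem}\label{sec:dual}

The following duality is standard; see \cite{CFG,dCG} and \cite[Theorem 2.1]{BDF}. We need both directions, so we include the short proof.

\begin{lemma}\label{lem:dual}
Let $\Xi=\{\xi_m\}\subset\Sd$ be finite.
\begin{enumerate}
\item[(a)] Suppose that for all signs $u_m\in\{-1,1\}$ there is $q\in V_N$ with
\begin{equation}\label{eq:cert}
q(\xi_m)=u_m\ \text{ for all }m,\qquad|q(\xi)|<1\ \text{ for }\xi\notin\Xi.
\end{equation}
Then every ensemble supported in $\Xi$ is recovered from $V_N$.
\item[(b)] If $f=\sum_mu_m\delta_{\xi_m}$, with $u_m\in\{-1,1\}$, is recovered from $V_N$, then there is $q\in V_N$ with $\|q\|_\infty\le1$ and $q(\xi_m)=u_m$ for all $m$.
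\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $g$ be feasible with $\|g\|_{TV}\le\|f\|_{TV}$, and let $q$ interpolate the signs of $f$. Then
\[
\|f\|_{TV}=\langle f,q\rangle=\langle g,q\rangle\le\int|q|\,d|g|\le\|g\|_{TV}.
\]
Equality holds throughout, so $g$ is supported in $\Xi$. If $\tilde q$ interpolates the signs of $g-f$, then $\|g-f\|_{TV}=\langle g-f,\tilde q\rangle=0$.

(b) Consider the functional $p\mapsto\langle f,p\rangle$ on $(V_N,\|\cdot\|_\infty)$. A norm-preserving extension to $C(\Sd)$ is a feasible measure, so the norm of the functional is at least $\|f\|_{TV}=|\Xi|$. The norm is attained at some $q$ with $\|q\|_\infty\le1$, and $\sum_mu_mq(\xi_m)\ge|\Xi|$ forces $q(\xi_m)=u_m$.
\end{proof}

\section{Spherical harmonics kernels on separated sets}\label{sec:kernel}

We call $K$ an \emph{admissible kernel of degree $n$} if it is a convex combination of $P_{0,d},\dots,P_{n,d}$. By the addition formula,
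\begin{equation}\label{eq:feature}
K(\xi\cdot\eta)=v(\xi)\cdot v(\eta)
\end{equation}
for some map $v$ from $\Sd$ to the unit sphere of a Euclidean space. The \emph{matrix of $K$ on $\Xi$} is $G:=\{K(\xi_j\cdot\xi_m)\}_{j,m}$.

\begin{proposition}\label{prop:kernel}
Let $\Xi\subset\Sd$ be $\nu_d/N$-separated, with $|\Xi|\ge2$, and let $n:=\lfloor N/3\rfloor$. There is an admissible kernel $K$ of degree $n$ such that $3G-2I$ is positive definite and $|K(t)|<1$ for $-1\le t<1$.
\end{proposition}

The proof uses Ingham's method in its multivariate form \cite{KL,KMPO}, which was applied to interpolation on the sphere by Marzo and Pridhnani \cite{MP}. What we need from it is the specific eigenvalue bound $2/3$.

Put $\rho:=\nu_d/(2N)$. Since $|\Xi|\ge2$, we have $\rho\le\pi/2$, and hence $N\ge6$. By a \emph{bump} we mean a family $\varphi_\xi(\eta)=\varphi(\dist(\xi,\eta))$ of real $C^1$ functions on $\Sd$ that vanish for $\dist(\xi,\eta)\ge\rho$ and have unit $L_2$ norm for the normalized surface measure. Let $w_k$ be the squared norm of the projection of $\varphi_\xi$ onto $\mathcal{H}_k$. Then $\sum_kw_k=1$, and we set
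\[
E:=\|\nabla\varphi_\xi\|_2^2=\sum_k\lambda_kw_k,\qquad
A(\Lambda):=\sum_k(\Lambda-\lambda_k)_+w_k.
\]
We look for a bump and a number $\Lambda$ such that
\begin{equation}\label{eq:goal}
\Lambda\le\lambda_{n+1},\qquad\Lambda-E>\tfrac23A(\Lambda).
\end{equation}
Proposition \ref{prop:kernel} is a consequence of three lemmas.

\begin{lemma}\label{lem:ingham}
If \eqref{eq:goal} holds, then the kernel of Proposition \ref{prop:kernel} exists.
\end{lemma}

\begin{lemma}\label{lem:three}
Condition \eqref{eq:goal} can be met for $d=3$.
\end{lemma}

\begin{lemma}\label{lem:general}
Condition \eqref{eq:goal} can be met for $d\ne3$.
\end{lemma}

\subsection{Proof of Lemma \ref{lem:ingham}}

We have $A(\Lambda)\ge\Lambda-E>0$, and $(\Lambda-\lambda_k)_+=0$ for $k>n$. Therefore
\[
K_0:=\frac1{A(\Lambda)}\sum_k(\Lambda-\lambda_k)_+w_kP_{k,d}
\]
is admissible of degree $n$. By the Funk--Hecke formula, the projections of $\varphi_\xi$ and $\varphi_\eta$ onto $\mathcal{H}_k$ have inner product $w_kP_{k,d}(\xi\cdot\eta)$. The open caps of radius $\rho$ about the points of $\Xi$ are disjoint, so
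\[
\sum_k(\Lambda-\lambda_k)w_kP_{k,d}(\xi_j\cdot\xi_m)
=\Lambda\langle\varphi_{\xi_j},\varphi_{\xi_m}\rangle-\langle\nabla\varphi_{\xi_j},\nabla\varphi_{\xi_m}\rangle
=(\Lambda-E)\delta_{j,m}.
\]
Each matrix $\{P_{k,d}(\xi_j\cdot\xi_m)\}_{j,m}$ is positive semidefinite. Dropping the terms with $\lambda_k>\Lambda$ shows that all eigenvalues of the matrix of $K_0$ are at least $(\Lambda-E)/A(\Lambda)>2/3$. For small $\varepsilon>0$, the kernel $K(t):=(1-\varepsilon)K_0(t)+\varepsilon(1+t)/2$ has both required properties. \qed

\subsection{Proof of Lemma \ref{lem:three}}

We use the variable $s=\sin^2(\theta/2)$, where $\theta=\dist(\xi,\eta)$. The normalized surface measure becomes $ds$ on $[0,1]$, and $|\nabla\varphi|^2=s(1-s)(d\varphi/ds)^2$. Let $z:=\sin^2(\rho/2)\le1/2$, and choose
\[
\varphi:=2z^{-2}(z-s)_+^{3/2},\qquad Y:=\tfrac94+\tfrac32z\le3,\qquad\Lambda:=Y/z.
\]
Integration gives $\|\varphi\|_2=1$ and $zE=\frac32-\frac34z$. Thus
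\begin{equation}\label{eq:gap}
z(\Lambda-E)=\tfrac34+\tfrac94z.
\end{equation}
Since $n+1\ge(N+1)/3$ and $N\ge6$, we have $\lambda_{n+1}\ge(N+1)(N+4)/9\ge(N^2+34)/9$. With $x=\rho/2=9/(2N)$,
\[
\frac{N^2z}{9}=\frac94\Big(\frac{\sin x}{x}\Big)^2\ge\frac94\cos^2x=\frac94(1-z).
\]
Hence $z\lambda_{n+1}\ge\frac94+(\frac{34}9-\frac94)z\ge Y$, which is the first half of \eqref{eq:goal}.

To compute $w_k$, integrate $\varphi$ against the hypergeometric expansion of the Legendre polynomial,
\[
P_{k,3}(1-2s)=\sum_{j=0}^k\frac{(-s)^j}{(j!)^2}\prod_{i=0}^{j-1}(\lambda_k-\lambda_i).
\]
We have $\int_0^zs^j(z-s)^{3/2}ds=\frac25z^{j+5/2}j!/(7/2)_j$, where $(a)_j$ is the rising factorial. Therefore
\[
w_k=\frac{16}{25}(2k+1)z\,b_k^2,\qquad
b_k:=\sum_{j=0}^k\frac{(-z)^j}{j!\,(7/2)_j}\prod_{i=0}^{j-1}(\lambda_k-\lambda_i).
\]
If $y_k:=z\lambda_k\le3$, the terms of this sum alternate in sign, and the ratio of consecutive absolute values is at most $6/7$. For such $k$ it follows that
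\[
0\le b_k\le b(y_k),\qquad b(y):=1-\tfrac27y+\tfrac2{63}y^2.
\]
The function $b$ is positive, convex and decreasing on $(-\infty,9/2]$. Hence $(Y-y)_+b(y)^2$ is convex on $\R$, and its value at the midpoint of an interval is at most its mean there. The intervals $[(k^2-\frac12)z,((k+1)^2-\frac12)z]$, $k\ge0$, tile $[-z/2,\infty)$. They have lengths $(2k+1)z$ and midpoints $y_k$. Consequently
\[
\begin{split}
\frac{25}{16}zA(\Lambda)&\le\int_{-z/2}^Y(Y-y)b(y)^2dy\\
&\le\int_0^{9/4}\Big(\frac94-y\Big)b(y)^2dy+\frac{3z}2\int_0^3b(y)^2dy+\frac z2\cdot\frac{13}4\,b\Big(-\frac14\Big)^2.
\end{split}
\]
The first integral in the last line equals
\[
\frac{81}{16}\Big(\frac12-\frac3{14}+\frac3{49}-\frac{81}{7840}+\frac{27}{31360}\Big)<1.71.
\]
The second equals $347/245<1.42$, and $\frac{13}8b(-\frac14)^2=\frac{13}8(\frac{541}{504})^2<1.88$. We conclude that
\[
\tfrac23zA(\Lambda)\le\tfrac{32}{75}(1.71+4.01z)<0.73+1.72z.
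\]
Comparison with \eqref{eq:gap} gives the second half of \eqref{eq:goal}. \qed

\subsection{Proof of Lemma \ref{lem:general}}

Take $\Lambda:=N^2/9\le(n+1)^2\le\lambda_{n+1}$. For a $C^2$ bump, put
\[
\sigma^2:=\sum_k(\lambda_k-E)^2w_k=\min_{t\in\R}\|(\mathcal{L}-t)\varphi_\xi\|_2^2.
\]
From $2x_+=x+|x|$ and the Cauchy--Schwarz inequality,
\[
2A(\Lambda)\le\Lambda-E+\sqrt{(\Lambda-E)^2+\sigma^2}.
\]
It is therefore enough to find a bump with
\begin{equation}\label{eq:moment}
E+\sigma/\sqrt3<\Lambda.
\end{equation}

We first work in $\R^D$ with $\Phi(x):=(1-|x|^2)_+^{5/2}$. Let $E_0,\sigma_0$ be the analogues of $E,\sigma$ for $\Phi/\|\Phi\|_2$ and the Euclidean operator $-\nabla^2$. With $s=|x|^2$ and $h=D/2$, the measure is a constant multiple of $s^{h-1}ds$, and $\nabla^2\Phi=15s(1-s)^{1/2}-10h(1-s)^{3/2}$ for $s\le1$. In terms of the Beta function,
\begin{align*}
E_0&=\frac{25B(h+1,4)}{B(h,6)}=\frac54h(h+5)=\frac5{16}D(D+10),\\
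E_0^2+\sigma_0^2&=\frac{225B(h+2,2)-300hB(h+1,3)+100h^2B(h,4)}{B(h,6)}\\
&=\frac{15}8h(h+1)(h+4)(h+5)=\frac65E_0^2+6E_0.
\end{align*}
So $\sigma_0<(E_0+15)/\sqrt5$, and
\begin{equation}\label{eq:euclid}
E_0+\frac{\sigma_0}{\sqrt3}<1.26E_0+4\le\frac25D(D+10)+4<\frac49(D+4)^2=\rho^2\Lambda.
\end{equation}
The last inequality is equivalent to $D^2-10D+70>0$.

We now move the radial function $\Phi(\cdot/\rho)$ to the sphere. Let $a:=(D-1)/2$. Multiplication by $(\theta/\sin\theta)^a$ is an isometry from $L_2([0,\rho],\theta^{2a}d\theta)$ onto $L_2([0,\rho],\sin^{2a}\theta\,d\theta)$. Let $\varphi$ be the normalized image of $\Phi(\cdot/\rho)$; it is a $C^2$ bump. Under the isometry, the radial part $-\partial_\theta^2-2a\cot\theta\,\partial_\theta$ of $\mathcal{L}$ corresponds to
\[
-\partial_\theta^2-\frac{2a}\theta\partial_\theta+U(\theta),\qquad
U(\theta):=a(a-1)\Big(\frac1{\sin^2\theta}-\frac1{\theta^2}\Big)-a^2.
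\]
This is the radial part of $-\nabla^2+U$. The function $\sin^{-2}\theta-\theta^{-2}=\sum_{j\ne0}(\theta+j\pi)^{-2}$ is positive and increasing on $[0,\pi/2]$, with maximum $1-4/\pi^2<3/5$. Also $|a(a-1)|\le a^2$, because $a=0$ or $a\ge1/2$. Hence $U\le-\frac25a^2$ on $[0,\rho]$, and $U$ differs there from a constant by at most $\frac3{10}a^2$. It follows that
\[
E\le\rho^{-2}E_0-\tfrac25a^2,\qquad\sigma\le\rho^{-2}\sigma_0+\tfrac3{10}a^2.
\]
Together with \eqref{eq:euclid}, these inequalities give \eqref{eq:moment}. \qed

\section{A cubic construction of the interpolating polynomial}\label{sec:cubic}

In \cite{CFG,BDF,FSV}, the polynomial $q$ is found by solving a Hermite system, and $|q|<1$ is checked through pointwise estimates on a kernel and its derivatives. Here we solve only a Lagrange problem. As in classical Hermite--Fej\'er interpolation, we square each Lagrange function and multiply it by a correcting factor. The factor is chosen so that the bound on $q$ becomes an algebraic inequality.

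\begin{proposition}\label{prop:cubic}
Let $\Xi\subset\Sd$ be finite, and let $K$ be an admissible kernel of degree $n$ with $|K(t)|<1$ for $-1\le t<1$. Suppose that $3G-2I$ is positive definite. Define
\[
L_m(\xi):=\sum_j(G^{-1})_{m,j}K(\xi\cdot\xi_j),\qquad
p_m(\xi):=L_m(\xi)^2\big(3K(\xi\cdot\xi_m)-2L_m(\xi)\big).
\]
Then $p_m\in V_{3n}$, $p_m(\xi_j)=\delta_{j,m}$, and $\sum_m|p_m(\xi)|<1$ for all $\xi\notin\Xi$.
\end{proposition}

\begin{proof}
The first two claims follow from $L_m\in V_n$, $L_m(\xi_j)=\delta_{j,m}$ and $K(1)=1$. Fix $\xi\in\Sd$ and put
\[
L:=\{L_m(\xi)\}_m,\qquad S:=\sum_mL_m(\xi)^2,\qquad H:=3G-2I.
\]
We have $(GL)_m=K(\xi\cdot\xi_m)$, so $p_m(\xi)=L_m^2(HL)_m$. In the notation of \eqref{eq:feature}, the same identity says that $\sum_mL_mv(\xi_m)$ is the orthogonal projection of the unit vector $v(\xi)$ onto the span of the $v(\xi_m)$. Hence $L^TGL\le1$.

The matrix $H$ is positive definite with unit diagonal. The Cauchy--Schwarz inequality for the inner product defined by $H$ gives
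\begin{equation}\label{eq:CS}
(HL)_m^2\le H_{m,m}\,L^THL=3L^TGL-2S\le3-2S.
\end{equation}
Therefore
\[
\sum_m|p_m(\xi)|\le S\sqrt{3-2S}\le1,
\]
where the last step is the inequality of arithmetic and geometric means for $S$, $S$ and $3-2S$.

Suppose that the sum equals $1$. Then $S=1$, and \eqref{eq:CS} is an equality for some $m$. This makes $L$ a multiple of the $m$th coordinate vector, with $L_m=\pm1$. Thus $K(\xi\cdot\xi_m)=(GL)_m=\pm1$, and so $\xi=\xi_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
If $\Xi=\{\xi_1\}$, then $q(\xi)=u_1(1+\xi\cdot\xi_1)/2$ satisfies \eqref{eq:cert}. Otherwise, Propositions \ref{prop:kernel} and \ref{prop:cubic} show that $q:=\sum_mu_mp_m$ lies in $V_N$ and satisfies \eqref{eq:cert}. Lemma \ref{lem:dual}(a) completes the proof.
\end{proof}

The same formula for $q$ works for complex $u_m$ of modulus one. Theorem \ref{th:main} therefore holds for complex weights too, with the same constants.

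\section{Lower bounds on the separation}\label{sec:lower}

Inequality \eqref{eq:lower1} is a dimension count. The inequalities \eqref{eq:lower2} rest on an obstruction created by a single enlarged gap in the integers. Let
\[
T:=\{\dots,-2,-1,0\}\cup\{\tfrac54,\tfrac94,\tfrac{13}4,\dots\}.
\]

\begin{lemma}\label{lem:defect}
There are signs $u:T\to\{-1,1\}$ such that no entire function $Q$ with $Q(\R)\subset[-1,1]$ and $|Q(z)|=O(e^{2\pi|\im z|})$ agrees with $u$ on $T$.
\end{lemma}

\subsection{Proof of Lemma \ref{lem:defect}}

By the reflection formula,
\[
\Omega(z):=\Gamma(z)^2\,\Gamma(\tfrac54-z)^2=\frac{\pi^2W(-z)}{\sin^2\pi z},\qquad
W(z):=\frac{\Gamma(z+5/4)^2}{\Gamma(z+1)^2}.
\]
The function $\Omega$ has double poles at the points of $T$ and no other poles. It is positive on $\R\setminus T$ and invariant under $z\mapsto\frac54-z$. Its principal parts $h_t$, $t\in T$, are
\[
h_{-k}(z)=\frac{W(k)}{(z+k)^2}-\frac{W'(k)}{z+k},\qquad
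h_{k+5/4}(z)=h_{-k}(\tfrac54-z),\qquad k\ge0.
\]
Stirling's formula gives $|W(z)|\le C(1+|z|)^{1/2}$ for $\re z\ge-5/8$, and $|W'(k)|\le C(1+k)^{-1/2}$. Thus
\begin{equation}\label{eq:ht}
|h_t(z)|\le C\Big(\frac{(1+|t|)^{1/2}}{|z-t|^2}+\frac{(1+|t|)^{-1/2}}{|z-t|}\Big),
\end{equation}
and $\sum_th_t$ converges absolutely and locally uniformly off $T$. For $z$ at distance at least $1/2$ from $T$, we have
\begin{equation}\label{eq:growth}
e^{2\pi|\im z|}|\Omega(z)|+\sum_{t\in T}|h_t(z)|\le C(1+|z|)^{1/2}.
\end{equation}
For the first term, symmetry lets us assume $\re z\le5/8$, and then $|\sin\pi z|\ge ce^{\pi|\im z|}$. For the second, use \eqref{eq:ht} and split the sum at $|t|=2|z|+2$.

Since $\Gamma'/\Gamma$ is strictly increasing on $(0,\infty)$, we have $W'(0)>0$. So $h_0(x_0)<0$ for some large real $x_0\notin T$. Choose $R>0$ with $\sum_{t>R}|h_t(x_0)|<|h_0(x_0)|$, and put
\[
T_+:=\{0\}\cup\{t\in T:t>R\},\qquad T_-:=T\setminus T_+,\qquad H_\pm:=\sum_{t\in T_\pm}h_t.
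\]
Then $H_+(x_0)<0$. We take $u=\pm1$ on $T_\pm$.

Suppose that $Q$ exists, and let $Q_\pm:=(1\pm Q)/2$. These functions map $\R$ into $[0,1]$, equal $1$ on $T_\pm$ and vanish on $T_\mp$. In particular their derivatives vanish on $T$. Hence $Q_\pm\Omega-H_\pm$ is entire. By \eqref{eq:growth}, it is $O(|z|^{1/2})$ on the circles $|z-\frac58|=j+\frac98$, $j\in\mathbb{N}$, so it is a constant $c_\pm$. We obtain
\begin{equation}\label{eq:pos}
H_\pm+c_\pm=Q_\pm\Omega\ge0\quad\text{on }\R\setminus T,
\end{equation}
and also $\Omega=H_++H_-+c_++c_-$.

As $z\to\infty$ along the imaginary axis, $\Omega(z)\to0$ by \eqref{eq:growth}, and $H_\pm(z)\to0$ by \eqref{eq:ht} and dominated convergence. Therefore $c_++c_-=0$. Since $T_-$ is bounded above, dominated convergence also gives $H_-(x)\to0$ as $x\to+\infty$, so \eqref{eq:pos} implies $c_-\ge0$. But \eqref{eq:pos} at $x_0$ implies $c_+>0$. This is a contradiction. \qed

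\subsection{Proof of Theorem \ref{th:lower}}

Let $\Delta:=D/(e(N+d/2))<\pi/2$. The substitution $\sin\theta=\sin\Delta\sin\tau$ gives
\[
\int_0^\Delta\sin^{D-1}\theta\,d\theta\le\sin^D\Delta\int_0^{\pi/2}\sin^{D-1}\tau\,d\tau.
\]
So a cap of radius $\Delta$ has normalized measure at most $\Delta^D/2$. The caps of radius $\Delta$ about a maximal $\Delta$-separated set $\Xi$ cover the sphere, whence $|\Xi|\ge2\Delta^{-D}$. On the other hand,
\[
\dim V_N=\binom{N+D}D+\binom{N+D-1}D<\frac{2(N+d/2)^D}{D!}\le2\Delta^{-D}.
\]
Some non-zero ensemble supported in $\Xi$ therefore annihilates $V_N$, and it is not recovered. This proves \eqref{eq:lower1}.

We turn to \eqref{eq:lower2}. For $d=2$, let $\nu:=2\pi$ and $X:=T$, with the signs of Lemma \ref{lem:defect}. For $d=3$, let $\nu:=4\pi/\sqrt3$ and
\[
X:=\{j\omega_1+t\omega_2:j\in\Z,\ t\in T\},\qquad\omega_1:=(1,0),\quad\omega_2:=(\tfrac12,\tfrac{\sqrt3}2),
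\]
and give $j\omega_1+t\omega_2$ the sign $u(t)$. In both cases $X\subset\R^D$ is $1$-separated. For $d=3$ this follows from $|j\omega_1+\tau\omega_2|^2=j^2+j\tau+\tau^2\ge|j\tau|$ when $j\tau\ne0$, and is clear otherwise.

Assume that $\liminf N\Delta_{d,N}\le\nu$. Fix $o\in\Sd$ and identify its tangent space with $\R^D$. The exponential map $\exp_o(x)=o\cos|x|+x\sin|x|/|x|$ extends to an entire map on $\mathbb{C}^D$, with $\exp_o(z)=o+z+O(|z|^2)$ near $0$. For each $l\in\mathbb{N}$ we can choose $N_l\ge l$ such that
\[
\iota_l(x):=\exp_o\big((\nu+1/l)x/N_l\big)
\]
maps the finite set $X_l:=X\cap\{|x|\le l\}$ to points whose mutual distances exceed $\Delta_{d,N_l}$. Lemma \ref{lem:dual}(b) gives $q_l\in V_{N_l}$ with $\|q_l\|_\infty\le1$ such that $Q_l:=q_l\circ\iota_l$ takes the prescribed signs on $X_l$.

Any $\zeta\in\mathbb{C}^d$ with $\sum_i\zeta_i^2=1$ can be written as $\xi\cosh\tau+i\eta\sinh\tau$, with $\xi,\eta\in\R^d$ orthonormal and $\tau\ge0$. On the great circle through $\xi$ and $\eta$, $q_l$ is a trigonometric polynomial of degree at most $N_l$ bounded by $1$. Hence $|q_l(\zeta)|\le e^{N_l\tau}\le e^{N_l|\im\zeta|}$. Moreover, $N_l\im\iota_l(z)\to\nu\im z$ locally uniformly. By Montel's theorem, a subsequence of $Q_l$ converges to an entire function $Q$ that is real on $\R^D$, takes the prescribed signs on all of $X$, and obeys
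\[
|Q(z)|\le e^{\nu|\im z|},\qquad z\in\mathbb{C}^D.
\]
For $d=2$ this contradicts Lemma \ref{lem:defect}.

For $d=3$, average $Q$ over the translations by $j\omega_1$, $|j|\le J$, and pass to a subsequential limit as $J\to\infty$. This preserves the properties above, so we may assume that $Q(z_1,z_2)=\sum_{j\in\Z}a_j(z_2)e^{2\pi ijz_1}$. Shifting the contour in the integral that defines $a_j$ yields
\[
|a_j(z_2)|\le\exp\Big(2\pi jy+\nu\sqrt{y^2+(\im z_2)^2}\Big)\qquad\text{for every }y\in\R.
\]
Since $\nu<4\pi$, we get $a_j=0$ for $|j|\ge2$. The choice $y=-\sqrt3j|\im z_2|$ gives
\[
|a_0(z_2)|\le e^{4\pi|\im z_2|/\sqrt3},\qquad|a_{\pm1}(z_2)|\le e^{2\pi|\im z_2|/\sqrt3}.
\]
The function $Q(z\omega_2)=\sum_{|j|\le1}a_j(\sqrt3z/2)e^{\pi ijz}$ of one complex variable is thus bounded by $3e^{2\pi|\im z|}$. It maps $\R$ into $[-1,1]$ and equals $u$ on $T$, again contradicting Lemma \ref{lem:defect}. \qed

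\section{Spheres of high dimension}\label{sec:high}

For Theorem \ref{th:high} we return to the Hermite scheme of \cite{CFG,BDF}, with a kernel for which all interactions are exponentially small in the dimension. We may assume $\gamma<\sqrt2$. Put $\nu:=\gamma D$, and fix $\kappa$ with $2/e<\kappa<\gamma/\sqrt2$. Throughout, $D$ is large and $\Pi$ denotes quantities bounded by $CD^C$. The constants $c,C>0$ depend only on $\gamma$ and $\kappa$.

Let $\mu:=D/2+1$, let $J_\mu$ be the Bessel function, and set
\[
g(r):=\big(\Gamma(\mu+1)(4/r)^\mu J_\mu(r/2)\big)^2.
\]
This is an even entire function of exponential type $1$, with $g(0)=1$. We have
\begin{equation}\label{eq:g}
g(r)\le\frac{\Pi}{r^2}\Big(\frac{2D}{er}\Big)^D\quad(r>0),\qquad
g(r)\le e^{-r^2/(4D+16)}\quad(0\le r\le D).
\end{equation}
The first bound follows from $|J_\mu|\le1$ and Stirling's formula. The second follows from $g(r)=\prod_k(1-r^2/(4j_k^2))^2$, where the positive zeros $j_k$ of $J_\mu$ satisfy $j_k>\mu$ and $\sum_kj_k^{-2}=1/(4\mu+4)$ \cite[Chapter XV]{Watson}.

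\begin{lemma}\label{lem:F}
For large $D$ and $N\ge N_0(D)$, there is a polynomial $F$ of degree less than $N$ with $F(1)=1$ and
\begin{equation}\label{eq:peak}
0\le F(\cos\theta)\le1-\frac{\min\{1,(N\theta)^2\}}{20D},\qquad0\le\theta\le\pi.
\end{equation}
Moreover, if $\Xi$ is $\nu/N$-separated, $\xi\in\Sd$ and $t_m:=N\dist(\xi,\xi_m)$, then
\begin{equation}\label{eq:tail}
\sum_{m:\,t_m\ge\nu/2}(1+t_m)F(\xi\cdot\xi_m)\le e^{-cD}.
\end{equation}
\end{lemma}

\subsection{Proof of Lemma \ref{lem:F}}

Let $F(\cos\theta)$ be the multiple of $\sum_{j\in\Z}g(N(\theta+2\pi j))$ for which $F(1)=1$. The Fourier transform of $g$ is continuous and vanishes outside $(-1,1)$. By Poisson summation, $F$ is a polynomial of degree less than $N$. For fixed $D$, \eqref{eq:g} gives
\begin{equation}\label{eq:approx}
F(\cos\theta)=g(N\theta)+O(N^{-D-2}),\qquad0\le\theta\le\pi.
\end{equation}
The functions $r\mapsto F(\cos(r/N))$ are even, uniformly bounded on $\R$ and of type at most $1$. They therefore converge to $g$ locally uniformly in $\mathbb{C}$, and $F(\cos(r/N))-g(r)=o(1)\min\{1,r^2\}$ uniformly on $[0,\pi N]$. By \eqref{eq:g}, $1-g(r)\ge\min\{1,r^2\}/(10D)$ for large $D$. This proves \eqref{eq:peak}.

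The map $\exp_\xi$ is $1$-Lipschitz. Lifting $\Xi$ to the tangent space at $\xi$ and dilating by $N$ thus gives a $\nu$-separated set in $\R^D$ whose points have norms $t_m$. A ball of radius $\kappa D<\nu/\sqrt2$ contains at most $D+1$ of these points, because the vectors from its center to them have pairwise negative inner products. By a theorem of Rogers \cite{Rogers}, for $D\ge9$ a ball of radius $R>1$ in $\R^D$ can be covered by at most $CD^{5/2}R^D$ unit balls. Hence
\[
M(r):=\#\{m:t_m\le r\}\le\Pi\Big(\frac r{\kappa D}\Big)^D,\qquad r\ge\kappa D.
\]
Using \eqref{eq:g}, we find
\begin{align*}
\sum_{\nu/2\le t_m\le\kappa D}(1+t_m)g(t_m)&\le\Pi\,e^{-\nu^2/(16D+64)},\\
\sum_{t_m>\kappa D}(1+t_m)g(t_m)&\le\Pi\Big(\frac{2D}e\Big)^D\int_{\kappa D}^\infty\frac{M(r)}{r^{D+2}}\,dr\le\Pi\Big(\frac2{e\kappa}\Big)^D.
\end{align*}
Both bounds are exponentially small in $D$. Since $|\Xi|=O(N^D)$ and $t_m\le\pi N$, replacing $g$ by $F$ changes the sum by $O(1/N)$, by \eqref{eq:approx}. This proves \eqref{eq:tail}. \qed

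\subsection{Proof of Theorem \ref{th:high}}

Let $\Xi$ be $\nu/N$-separated, and write the right-hand side of \eqref{eq:tail} as $\varepsilon^3$. For $\alpha_m\in\R$ and vectors $\beta_m\perp\xi_m$, set
\[
q:=\sum_mq_m,\qquad q_m(\xi):=(\alpha_m+N\beta_m\cdot\xi)F(\xi\cdot\xi_m)\in V_N.
\]
Let $B:=\max_m\max\{|\alpha_m|,|\beta_m|\}$. Then $|q_m(\xi)|\le B(1+t_m)F(\xi\cdot\xi_m)$, and at most one $t_m$ is less than $\nu/2$. By \eqref{eq:peak} and \eqref{eq:tail},
\begin{equation}\label{eq:global}
\sum_m|q_m|\le B(1+\nu/2+\varepsilon^3)\le BD\quad\text{on }\Sd.
\end{equation}
Also $|q-q_m|\le B\varepsilon^3$ on the Voronoi cell of $\xi_m$, that is, on the set of points for which $\xi_m$ is a nearest point of $\Xi$.

Parametrize a great circle through $\xi_m$ by $t$, where $t/N$ is the signed arc length from $\xi_m$, and let $R(t)$ be the restriction of $q-q_m$. Then $|R|\le B\varepsilon^3$ on $[-2,2]$, and Bernstein's inequality gives $|R'''|\le BD$. Central differences with step $\varepsilon$ yield, for $|t|\le1$,
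\begin{equation}\label{eq:der}
|R'(t)|\le B\varepsilon^2(1+D/6)\le BD\varepsilon,\qquad|R''(t)|\le B\varepsilon(4+D/3)\le BD\varepsilon.
\end{equation}
We have $q_m(\xi_m)=\alpha_m$ and $\nabla q_m(\xi_m)=N\beta_m$. So the linear map
\[
\{(\alpha_m,\beta_m)\}_m\mapsto\{(q(\xi_m),\nabla q(\xi_m)/N)\}_m
\]
differs from the identity by an operator of norm at most $D\varepsilon\le1/2$, for the norm $B$. Given signs $u_m$, we can therefore arrange that $q(\xi_m)=u_m$ and $\nabla q(\xi_m)=0$, with $B\le2$ and $|\alpha_m-u_m|,|\beta_m|\le2D\varepsilon$.

Now write
\[
q(\xi)-u_mF(\xi\cdot\xi_m)=(q-q_m)(\xi)+(\alpha_m-u_m+N\beta_m\cdot\xi)F(\xi\cdot\xi_m).
\]
As in \eqref{eq:global}, the last term is bounded by $2D^2\varepsilon$ on the sphere. By Bernstein's inequality, so is its second derivative in $t$. Thus the left-hand side is bounded by $4D^2\varepsilon$ on the Voronoi cell of $\xi_m$, and by \eqref{eq:der} so is its second derivative for $|t|\le1$. It vanishes at $\xi_m$ together with its gradient. On the cell we conclude that
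\[
|q(\xi)|\le F(\xi\cdot\xi_m)+4D^2\varepsilon\min\{1,t_m^2\}.
\]
For large $D$ we have $4D^2\varepsilon<1/(20D)$, and \eqref{eq:peak} gives $|q|<1$ off $\Xi$. By Lemma \ref{lem:dual}(a), $\Delta_{d,N}\le\gamma D/N$ for all $N\ge N_0(D)$. \qed

\begin{thebibliography}{99}

\bibitem{AH} K. Atkinson and W. Han, \emph{Spherical Harmonics and Approximations on the Unit Sphere: An Introduction}, Springer, 2012.

\bibitem{BDF} T. Bendory, S. Dekel and A. Feuer, Exact recovery of Dirac ensembles from the projection onto spaces of spherical harmonics, arXiv:1412.3284.

\bibitem{BDF2} T. Bendory, S. Dekel and A. Feuer, Super-resolution on the sphere using convex optimization, arXiv:1412.3282.

\bibitem{CFG} E. J. Cand\`es and C. Fernandez-Granda, Towards a mathematical theory of super-resolution, \emph{Comm. Pure Appl. Math.} 67 (2014), 906--956.

\bibitem{dCG} Y. de Castro and F. Gamboa, Exact reconstruction using Beurling minimal extrapolation, \emph{J. Math. Anal. Appl.} 395 (2012), 336--354.

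\bibitem{FG} C. Fernandez-Granda, Super-resolution of point sources via convex programming, arXiv:1507.07034.

\bibitem{FD} M. Ferreira Da Costa and W. Dai, A tight converse to the spectral resolution limit via convex programming, arXiv:1801.04761.

\bibitem{FS} F. Filbir and K. Schr\"oder, Exact recovery of discrete measures from Wigner D-moments, arXiv:1606.05306.

\bibitem{FSV} F. Filbir, K. Schr\"oder and A. Veselovska, Super-resolution on the two-dimensional unit sphere, arXiv:2107.10762.

\bibitem{KL} V. Komornik and P. Loreti, \emph{Fourier Series in Control Theory}, Springer, 2005.

\bibitem{KMPO} S. Kunis, H. M. M\"oller, T. Peter and U. von der Ohe, Prony's method under an almost sharp multivariate Ingham inequality, arXiv:1705.11017.

\bibitem{KMO} S. Kunis, H. M. M\"oller and U. von der Ohe, Prony's method on the sphere, arXiv:1603.02020.

\bibitem{MP} J. Marzo and B. Pridhnani, Sufficient conditions for sampling and interpolation on the sphere, arXiv:1302.6730.

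\bibitem{Rogers} C. A. Rogers, Covering a sphere with spheres, \emph{Mathematika} 10 (1963), 157--164.

\bibitem{Watson} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
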